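\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{mthm}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ov}{\overline}

\title{Enumeration of curves with two singular points\\ via the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

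\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basu and Mukherjee that counts plane curves of degree $d$ with a node and a simple singularity of codimension $k\le 6$. All ten cases follow from one formula, whose coefficients are read off from Dynkin diagrams. It is valid for $d\ge\max(k,4)$, which improves the original bound. The formula is the divisor of the leading Taylor coefficient of the discriminant, and its proof requires no analysis of colliding singular points. The same argument gives the counts of curves with one singular point that the formula takes as input.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting plane curves with prescribed singularities is one of the oldest problems of enumerative geometry. Basu and Mukherjee treated curves with one singular point in \cite{BM1}, and in \cite{BM2} they used that work to answer the following question.

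\begin{que}
Let $X$ be a singularity of codimension $k\le 6$. Among the complex plane curves of degree $d$ through $d(d+3)/2-k-1$ general points, how many have both a node and a point of type $X$?
\end{que}

Here we give a simpler proof of their theorem. Let $\D\cong\PP^{\delta}$, where $\delta=d(d+3)/2$, be the space of curves of degree $d$. We use the same letter for a curve and for a form defining it.

\begin{defn}
A singular point is \textsf{simple} if in some local analytic coordinates the curve is the zero set of one of the following normal forms $f_X$:
\begin{gather*}
A_k:\ z_2^2+z_1^{k+1}\quad(k\ge1),\qquad D_k:\ z_1z_2^2+z_1^{k-1}\quad(k\ge4),\\
E_6:\ z_2^3+z_1^4,\qquad E_7:\ z_2^3+z_1^3z_2,\qquad E_8:\ z_2^3+z_1^5.
\end{gather*}
We call the subscript the \textsf{index} of the type. The \textsf{Coxeter number} $h_X$ is $k+1$, $2k-2$, $12$, $18$, $30$ respectively. If $X$ has index $k$ and $Y$ has index $k+1$, then $\nu(X,Y)$ is the number of vertices of the Dynkin diagram of $Y$ whose removal leaves the diagram of $X$.
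\end{defn}

Let $X$ have index $k$. We write $\N(X,n)$ for the number of pairs $(f,p)\in\D\times\PP^2$ such that $f$ has type $X$ at $p$, the point $p$ lies on $n$ general lines, and $f$ contains $\delta-k-n$ general points. The number $\N(A_1X,n)$ is defined in the same way, except that $f$ must also have a node away from $p$ and there are $\delta-k-1-n$ points. Both numbers vanish for $n>2$. For $X=A_1$ the two nodes are ordered, as in \cite{BM2}.

\begin{mthm}
Let $X$ be a simple singularity of index $k\le6$, and let $d\ge\max(k,4)$.

\noindent\textup{(i)} For every $n\geq 0$,
\begin{equation}\label{main}
\N(A_1X,n)=\big(3(d-1)^2-k\big)\N(X,n)-kd\,\N(X,n+1)-\sum_Y\frac{\nu(X,Y)\,h_Y}{2}\,\N(Y,n),
\end{equation}
where $Y$ runs over the simple singularities of index $k+1$.

\noindent\textup{(ii)} The algorithm of section \ref{algorithm} computes all the numbers in \eqref{main}. In particular, $\N(A_1X,n)$ is the polynomial in $d$ given by \eqref{explicit} and Table \ref{tab}.
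\end{mthm}

\begin{rem}
The main theorem of \cite{BM2} assumes $d\ge k+3$ for $A_k$, $d\ge k+1$ for $D_k$, and $d\ge6$ for $E_6$. Each of these implies $d\ge\max(k,4)$. No result of \cite{BM1} or \cite{BM2} is used in our proof.
\end{rem}

The cases $X=A_1,A_2$ are treated by Zinger \cite{Zi}, and for $X=A_1$ equation \eqref{main} is the first recursion of \cite{BM2}. Kleiman and Piene \cite{KP} obtain $X=A_1,D_4,D_6$ for $n=0$. Kerner \cite{Ke} treats pairs of linear singularity types; like \cite{BM2}, he has to determine what happens when the two singular points collide. Kazarian \cite{Ka1} found all the numbers with $n=0$ by interpolating universal polynomials for multisingularities; for the existence of such polynomials see Ohmoto \cite{Oh}. Our argument needs neither collisions nor universal polynomials.

We have not found \eqref{main} in the literature for general $X$, but its ingredients have predecessors. The possibility of imposing the node last is mentioned in section 7 of \cite{BM2}. The link between the multiplicity of the discriminant and Milnor numbers is classical (see \cite{Di}). The weight $h_Y/2$ for each vertex of a Dynkin diagram occurs in Deligne's count of factorizations of a Coxeter element \cite{De}; see \cite{Do} for related degree computations. Finally, the idea behind our one-point relation \eqref{one}, which is to use a character that is trivial on the symmetries of a singularity, is that of Kazarian's adjacency exponents \cite{Ka2}.

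\section{Overview}

The only global tool is the description of the Euler class of a line bundle by zeros and poles (\cite{Fu}, sections 2.3 and 2.5 and Example 1.2.3).

\begin{thm}\label{euler}
Let $Z$ be a reduced projective variety of pure dimension, and let $\psi$ be a rational section of a line bundle $L$ that is nonzero on every component of $Z$. Then
\[
c_1(L)\cap[Z]=\sum_{Z'}\operatorname{ord}_{Z'}(\psi)\,[Z'],
\]
where $Z'$ runs over the irreducible subvarieties of codimension one. The number $\operatorname{ord}_{Z'}(\psi)$ is the sum of the orders of $\psi$ on the normalized local branches of $Z$ at a general point of $Z'$.
\end{thm}

From now on $X$ has index $k\le6$ and $d\ge\max(k,4)$. Sums over $Y$ run over the simple types of index $k+1$. We also write $X$ for the set of $(f,p)\in\D\times\PP^2$ such that $f$ has type $X$ at $p$, and $A_1X\subset X$ for the subset where $f$ has a node away from $p$. The expected dimension of $X$ is $\delta-k$, and that of $Y$ and $A_1X$ is $\delta-k-1$. For each of these sets $S$, let $\ov S$ be the union of the components of its closure that have the expected dimension, and let $[S]$ be the class of $\ov S$ in $H^*(\D\times\PP^2;\mathbb Q)$. Let $y$ and $a$ be the hyperplane classes of $\D$ and $\PP^2$, and put
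\[
u:=y+da,\qquad M:=3(d-1)^2 .
\]
Thus $f(p)$ is a section of a line bundle $\cL$ with $c_1(\cL)=u$. The singular curves form an irreducible hypersurface $\{\Delta=0\}$ in $\D$, and its reduced equation $\Delta$ has degree $M$ (\cite{GKZ}, Chapter 1).

\begin{step}
Outside a subset of codimension two, $\ov X$ consists of $X$ and of the sets $Y$ with $\nu(X,Y)>0$. When a node runs into a point of type $X$, the result has index at least $k+2$ or is not simple. Such points lie in codimension two, so Theorem \ref{euler} does not see them.
\end{step}

\begin{step}
At a general point $(f,p)$ of $X$ we have, for every form $g$ of degree $d$,
\begin{equation}\label{sigma}
\Delta(f+tg)=\sigma(f,p)\,g(p)^k\,t^k+O(t^{k+1}).
\end{equation}
The coefficient $\sigma$ is a section of a line bundle of class $My-ku$, and it vanishes simply along $A_1X$. A second section $\tau$, of another line bundle, has no zeros on $X$.
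\end{step}

\begin{step}
Near $Y$ both sections are weighted homogeneous up to a unit. One lemma shows that a function of weight $w$ has order $w\,\nu(X,Y)/2$ along $Y$. The divisor of $\sigma$ then gives the two-point numbers, and the divisor of $\tau$ gives the one-point numbers.
\end{step}

\begin{eg}
The diagram $A_5$ arises in two ways from $A_6$, in two ways from $D_6$ and in one way from $E_6$. The Coxeter numbers of these types are $7$, $10$ and $12$. Hence
\[
\N(A_1A_5,n)=(M-5)\N(A_5,n)-5d\,\N(A_5,n+1)-7\N(A_6,n)-10\N(D_6,n)-6\N(E_6,n).
\]
\end{eg}

Section \ref{algorithm} states the algorithm, and section \ref{review} collects the local facts we need. Section \ref{transversality} contains the dimension counts. The orders of $\sigma$ and $\tau$ are found in section \ref{closure}, and section \ref{computation} finishes the proof.

\section{Algorithm}\label{algorithm}

The algorithm consists of three initial values and two relations, all proved in section \ref{computation}:
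\begin{gather}
[A_1]=(u-a)^3,\qquad [D_4]=(u-2a)^6,\qquad [E_6]=3u(u-3a)^7,\label{initial}\\
\big((h_X+2)u-6h_Xa\big)\,[X]=\sum_Y\nu(X,Y)\,(h_Y-h_X)\,[Y],\label{one}\\
(My-ku)\,[X]=[A_1X]+\sum_Y\frac{\nu(X,Y)\,h_Y}{2}\,[Y].\label{two}
\end{gather}
Apply \eqref{one} to the first ten rows of Table \ref{tab}, from the top down. In each row the only class not yet known is the first $Y$ listed, so we solve for it. Then \eqref{two} gives $[A_1X]$. Since $a^3=0$, the results have the form
\[
[X]=u^k(\alpha u^2-\beta ua+\gamma a^2),\qquad
[A_1X]=My\,[X]-u^{k+1}(\alpha'u^2-\beta'ua+\gamma'a^2).
\]
For instance, in the third row the two relations read
\[
(6u-24a)[A_3]=2[A_4]+6[D_4],\qquad [A_1A_3]=My[A_3]-\big(3u[A_3]+5[A_4]+9[D_4]\big).
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|rrr|rrr}
$X$&$h_X$&$\sum\nu(X,Y)\,Y$&$\alpha$&$\beta$&$\gamma$&$\alpha'$&$\beta'$&$\gamma'$\\ \hline
$A_1$&2&$2A_2$&1&3&3&7&39&75\\
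$A_2$&3&$2A_3$&2&12&24&24&216&720\\
$A_3$&4&$2A_4+3D_4$&5&48&168&84&1092&5544\\
$D_4$&6&$D_5$&1&12&60&20&312&2064\\
$A_4$&5&$2A_5+2D_5$&12&168&900&260&4620&33060\\
$D_5$&8&$D_6+2E_6$&4&66&456&96&1956&17064\\
$A_5$&6&$2A_6+2D_6+E_6$&30&570&4302&801&18513&176553\\
$E_6$&12&$E_7$&3&63&567&81&2025&22113\\
$D_6$&10&$D_7+E_7$&8&174&1596&231&6003&67167\\
$A_6$&7&$2A_7+2D_7+E_7$&79&1935&19383&2513&72681&884961\\ \hline
$E_7$&18&&7&183&2079&&&\\
$D_7$&12&&20&552&6480&&&\\
$A_7$&8&&217&6600&84024&&&
\end{tabular}
\caption{Input and output of the algorithm.}\label{tab}
\end{table}

By Lemma \ref{count} below, each number $\N(S,n)$ is obtained from $[S]$ by putting $y=1$, $u=1+da$ and taking the coefficient of $a^{2-n}$. In particular,
\begin{equation}\label{explicit}
\begin{aligned}
\N(A_1X,2)&=M\alpha-\alpha',\\
\N(A_1X,1)&=M\big((k+2)\alpha d-\beta\big)-\big((k+3)\alpha'd-\beta'\big),\\
\N(A_1X,0)&=M\Big(\tbinom{k+2}{2}\alpha d^2-(k+1)\beta d+\gamma\Big)-\Big(\tbinom{k+3}{2}\alpha'd^2-(k+2)\beta'd+\gamma'\Big).
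\end{aligned}
\end{equation}

\section{Review of simple singularities}\label{review}

We use versality, finite determinacy and the classification of simple singularities as presented in \cite{GLS}, sections I.2 and II.1. From the classification we need the following statement.

\begin{thm}\label{nonsimple}
An isolated plane curve singularity that is not simple either has multiplicity at least $4$, or has an equation in the ideal $(z_2,z_1^2)^3$ for suitable affine coordinates centred at the point.
\end{thm}

\subsection{The versal deformation}

Let $T$ be a simple type of index $\mu$. Give $z_1,z_2$ the weights for which $f_T$ has weight $h_T$. In every case
\begin{equation}\label{weights}
\operatorname{wt}z_1+\operatorname{wt}z_2=(h_T+2)/2.
\end{equation}
Let $\theta_0=1,\theta_1,\dots,\theta_{\mu-1}$ be a monomial basis of $\C[z_1,z_2]/(\partial_1f_T,\partial_2f_T)$. The miniversal deformation of $f_T$ is
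\[
F_T(z,s)=f_T(z)+\sum_j s_j\theta_j(z),\qquad s\in B_T:=\C^\mu .
\]
Give $s_j$ the weight $h_T-\operatorname{wt}\theta_j$. These weights are positive, and $s_0$ is the only coordinate with the largest weight $h_T$. If $\lambda>0$ acts on $z$ and $s$ through the weights, then
\begin{equation}\label{scaling}
F_T(\lambda\cdot z,\lambda\cdot s)=\lambda^{h_T}F_T(z,s).
\end{equation}

Let $R$ be the root system of type $T$, viewed as a set of linear forms on the complexified reflection representation $\h$ of its Weyl group $W$. It has $\mu h_T$ elements (\cite{Hu}, section 3.18).

\begin{thm}[Brieskorn \cite{Br}; see Slodowy \cite{Sl}, sections 6.5 and 8.7]\label{brieskorn}
There is a map $\pi:\h\to B_T$ that identifies $B_T$ with $\h/W$ and has the following properties. The polynomial $s_j\circ\pi$ is homogeneous of degree $\operatorname{wt}s_j$. The singular points of the curve $F_T(\,\cdot\,,\pi(v))=0$ correspond bijectively, with the same types, to the irreducible components of $R_v:=\{\rho\in R:\rho(v)=0\}$.
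\end{thm}

The theorem is usually stated for the surfaces $F_T+z_3^2=0$, which have the same singular points and types. We note two consequences. First, over $s\ne0$ all singular points are simple, and the sum of their indices is less than $\mu$. Second, the singular fibres form a hypersurface with reduced equation $\Delta_T=\prod_{\rho\in R}\rho$, of weight $\mu h_T$. The monomial $s_0^\mu$ occurs in $\Delta_T$, because $f_T+s_0=0$ is smooth for $s_0\neq0$. Every other monomial of this weight has larger degree. Hence
\begin{equation}\label{cone}
\Delta_T=c\,s_0^\mu+(\text{terms of degree}>\mu),\qquad c\ne0 .
\end{equation}

\subsection{A relative invariant}

For a unit $e$ and a change of coordinates $\varphi$ of $(\C^2,0)$, put
\[
\chi(e,\varphi):=e(0)^{h_X+2}\,\big(\det\varphi'(0)\big)^{2h_X}.
\]

\begin{lmm}\label{invariant}
There are an integer $r\ge1$ and a nowhere vanishing function $I$ on the function germs of type $X$, depending regularly on the $(k+1)$-jet, such that
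\[
I\big(e\cdot(f\circ\varphi)\big)=\chi(e,\varphi)^r\,I(f).
\]
\end{lmm}

\begin{proof}
The $(k+1)$-jets of pairs $(e,\varphi)$ form an algebraic group, and $\chi$ is a character of it. The jets of germs of type $X$ form the orbit of the jet of $f=f_X$. It is enough to show that a power of $\chi$ is trivial on the stabilizer. Since the stabilizer has finitely many components, it is enough to show that $d\chi$ vanishes on its Lie algebra.

An element of this Lie algebra is a function $b$ together with a vector field $\xi$, such that $\xi(0)=0$ and $bf+\xi f\in\m^{k+2}$; here $\m$ is the maximal ideal. The ideal $J=(\partial_1f,\partial_2f)$ has colength $k$, so $\m^{k+2}\subset\m^2J$. After changing $\xi$ by terms of order at least two, we may therefore assume that $bf+\xi f=0$.

Let $\xi_0$ be the Euler field with $\xi_0f=f$. Then $(\xi+b\xi_0)f=0$. As $\partial_1f$ and $\partial_2f$ are coprime, $\xi+b\xi_0$ is a function times $\partial_2f\,\partial_1-\partial_1f\,\partial_2$. The latter field vanishes at $0$ and has divergence zero, so the linear part of $\xi+b\xi_0$ has trace zero. By \eqref{weights} this says that
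\[
(h_X+2)\,b(0)+2h_X\operatorname{tr}\xi'(0)=0,
\]
and the left side is $d\chi(b,\xi)$.
\end{proof}

\section{Transversality}\label{transversality}

In local arguments we replace $\D$ by the space of nonzero forms. This changes neither codimensions nor orders of vanishing.

Let $f_0$ be a curve whose singular points $p_i$ are all simple, of types $T_i$, and let $\mu$ be the sum of their indices. Choose an affine chart containing all the $p_i$. By versality, for $f$ in a neighbourhood $U$ of $f_0$ and $z$ near $p_i$,
\begin{equation}\label{model}
f(z)=e_i(z,f)\;F_{T_i}\big(\varphi_i(z,f),\,s^i(f)\big).
\end{equation}
Here $e_i$ is a unit, $\varphi_i(\,\cdot\,,f)$ is a holomorphic family of coordinate changes, and $s^i:U\to B_{T_i}$ is holomorphic with $s^i(f_0)=0$. If $U$ is small, the singular points of $f$ correspond to those of the fibres over the points $s^i(f)$, with the same types.

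\begin{prp}\label{rank}
The differential of $(s^i):U\to\prod_i B_{T_i}$ at $f_0$ has rank at least $\min(\mu,d+2)$.
\end{prp}

\begin{proof}
Let $Z\subset\PP^2$ be the scheme defined by the three partial derivatives of $f_0$; it has length $\mu$. Differentiating \eqref{model} in the direction of a form $g$ gives $g=e_i\sum_j\theta_j(\varphi_i)\,ds^i_j(g)$ in $\cO_{Z,p_i}$. So the rank is $\dim V_d$, where $V_j\subset\cO_Z$ is the image of the polynomials of degree at most $j$.

Since $V_{j+1}=V_1V_j$, the spaces $V_j$ increase strictly until they fill $\cO_Z$. If $\dim V_1=3$, this gives $\dim V_d\ge\min(\mu,d+2)$. Otherwise $Z$ is a subscheme of a line. Some partial derivative of $f_0$ is not identically zero on that line, so $\mu\le d-1$ and $V_d=\cO_Z$.
\end{proof}

Call a curve $f$, or a pair $(f,p)$, \textsf{good} if all the singular points of $f$ are simple and their indices add up to at most $k+1$. This is an open condition. At a good curve the map $(s^i)$ is a submersion, by Proposition \ref{rank}. Hence the good parts of $X$, $Y$ and $A_1X$ are smooth and have the expected dimension.

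\begin{prp}\label{bad}
The pairs $(f,p)$ such that $p$ is a singular point of $f$ and $f$ is not good form a set of dimension at most $\delta-k-2$.
\end{prp}

\begin{proof}
There are three cases. In the last two, each curve has only finitely many singular points.

\emph{Nonreduced curves.} The curves that contain a doubled curve of degree $j$, where $1\le j\le d/2$, have codimension
\[
\tfrac12\,j(4d-5j+3)=2d-1+\tfrac12(j-1)(4d-5j-2)\ \ge\ 2d-1
\]
in $\D$. The choice of $p$ adds one dimension, and $2d-2\ge k+2$.

\emph{Reduced curves with a point that is not simple.} We apply Theorem \ref{nonsimple}. Multiplicity at least $4$ imposes $10$ independent linear conditions, and the point has $2$ parameters. Membership in $(z_2,z_1^2)^3$ kills the coefficients of the $12$ monomials $z_1^iz_2^j$ with $i+2j\le5$. Eleven of these have degree at most $4$. The ideal depends on a point and a line through it, that is, on $3$ parameters. Either way the codimension is at least $8\ge k+2$.

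\emph{Curves with simple singularities of total index $\mu\ge k+2$.} Near such a curve, Theorem \ref{brieskorn} shows that the curves of the same total index are those where all $s^i$ vanish. By Proposition \ref{rank} they have codimension at least $\min(\mu,d+2)\ge k+2$.
\end{proof}

It follows that for $S=X$, $Y$ or $A_1X$, the variety $\ov S$ is the closure of the good part of $S$.

\begin{lmm}\label{count}
Let $S$ be $X$, $Y$ or $A_1X$, and let $m$ be its expected dimension. Then for $n\le2$
\[
\N(S,n)=\big\langle y^{m-n}a^n\,[S],\ [\D\times\PP^2]\big\rangle ,
\]
and all the curves counted are good.
\end{lmm}

\begin{proof}
For a locally closed set $S'\subset\D\times\PP^2$, consider the tuples
\[
\big((f,p),q_1,\dots,q_{m-n},L_1,\dots,L_n\big)\qquad\text{with}\quad (f,p)\in S',\quad f(q_i)=0,\quad p\in L_j ,
\]
where the $q_i$ are points and the $L_j$ are lines. They form a set of dimension $\dim S'+m$, which maps to the $2m$-dimensional space of all $(q_i,L_j)$. If $\dim S'<m$, the general fibre is empty. This disposes of everything in the closure of $S$ except the good part of $S$.

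Now let $S'$ be that good part. The tuples in which some $q_i$ is a singular point of $f$ form a set of dimension less than $2m$. At all other tuples the incidence equations have independent differentials. By generic smoothness the general fibre is finite and reduced. So the $m$ divisors $f(q_i)=0$ and $p\in L_j$ meet $\ov S$ transversely, and only at good points of $S$.
\end{proof}

\section{Closure and Euler class contribution}\label{closure}

\begin{lmm}\label{order}
\textup{(1)} Every good point of $\ov X-X$ lies in a set $Y$ of index $k+1$.

\noindent\textup{(2)} Take a good point of such a set $Y$, with its map $s:U\to B_Y$, and let $C\subset B_Y$ be the set of parameters whose fibre has a point of type $X$. Suppose that near this point a rational function on $\ov X$ is given on $X$ by
\[
(\text{unit})\cdot\psi(s(f)),\qquad\text{where}\quad\psi(\lambda\cdot s)=\lambda^w\psi(s)\neq0\quad\text{for all } s\in C,\ \lambda>0 .
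\]
Then its order along $Y$ is $w\,\nu(X,Y)/2$. If $\nu(X,Y)=0$, the point does not lie in $\ov X$.
\end{lmm}

\begin{proof}
(1) Let $T\ne X$ be the type of the marked point. By \eqref{model}, a fibre of $F_T$ over some $s\ne0$ has a point of type $X$. So the index of $T$ exceeds $k$, and it equals $k+1$ because the curve is good.

(2) Since $s$ is a submersion, we may identify $U$ with a neighbourhood of $\{0\}\times U'$ in a product $B_Y\times U'$. Then $Y$ corresponds to $\{0\}\times U'$.

For $v\ne0$ the system $R_v$ has rank at most $k$. So by Theorem \ref{brieskorn}, $\pi(v)$ lies in $C$ exactly when $R_v$ has type $X$. In that case the fibre has a single singular point, and $v$ spans the line $\ell$ on which $R_v$ vanishes, which is the complexification of a real line. It follows that forgetting $p$ is locally a finite bijection from $\ov X$ to $\ov C\times U'$, so these two spaces have the same normalization. It also follows that $\ov C$ has one branch $\pi(\ell)$ for each $W$-orbit of such lines.

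The stabilizer of $\ell$ acts on it through $\{1\}$ or $\{\pm1\}$; let $m_\ell$ be the order of this group. If $t$ is a linear coordinate on $\ell$, then $t^{m_\ell}$ is a coordinate on the normalization of $\pi(\ell)$. Our function has order $w$ in $t$. Its order along $Y$ is therefore $\sum w/m_\ell$, the sum being over the orbits of lines.

It remains to show that $\sum2/m_\ell=\nu(X,Y)$. The left side counts the $W$-orbits of real unit vectors $v$ for which $R_v$ has type $X$. Each orbit meets the closed fundamental chamber exactly once, and for $v$ in that chamber the simple roots vanishing at $v$ form a base of $R_v$ (\cite{Hu}, sections 1.10 and 1.12). So the orbits correspond to the sets of $k$ simple roots that form a diagram of type $X$. There are $\nu(X,Y)$ of these.
\end{proof}

\begin{cor}\label{corsigma}
On the good part of $X$, equation \eqref{sigma} defines a regular section $\sigma$ of a line bundle of class $My-ku$. There it vanishes only along $A_1X$, and to order one. Its order along $Y$ is $\nu(X,Y)h_Y/2$.
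\end{cor}

\begin{proof}
Near a good curve we have
\begin{equation}\label{factor}
\Delta=(\text{unit})\cdot\prod_i\Delta_{T_i}\circ s^i ,
\end{equation}
because $(s^i)$ is a submersion, so that both sides are reduced equations of the same hypersurface. Next, let $p$ be a singular point of $f\in U$ near $p_i$. Differentiate \eqref{model} in the direction of a form $g$ and evaluate at $p$. Since $F_{T_i}$ and its $z$-derivatives vanish at $\varphi_i(p,f)$, we get
\begin{equation}\label{value}
g(p)=e_i(p,f)\sum_j\theta_j\big(\varphi_i(p,f)\big)\,ds^i_j(g).
\end{equation}

First take a good point of $X$, with marked point $p_1$. Nearby, $X$ is given by $s^1(f)=0$ and $\varphi_1(p,f)=0$. On this set \eqref{value} reads $g(p)=e_1\,ds^1_0(g)$. Together with \eqref{cone} and \eqref{factor}, this proves \eqref{sigma}. It also shows that $\sigma$ is a unit if $p_1$ is the only singular point. Otherwise there is exactly one more singular point, a node $p_2$, and $\sigma$ is a unit times $s^2_0$. This function is a local coordinate on $X$ that cuts out $A_1X$.

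For any $g$ with $g(p)\ne0$ we have $\sigma=(\partial_g^k\Delta)(f)/\big(k!\,g(p)^k\big)$. So $\sigma$ is regular and homogeneous, of degree $M-k$ in $f$ and $-kd$ in $p$. The class of its line bundle is $(M-k)y-kda=My-ku$.

Now take a good point of $Y$, and let $\partial_0=\partial/\partial s_0$ on $U\subset B_Y\times U'$. Let $(f,p)\in X$ be a nearby point, and let $g$ be the value of the vector field $\partial_0$ at $f$. By \eqref{value}, $g(p)=e_1(p,f)$, which is a unit. The function $\Delta$ vanishes to order exactly $k$ at $f$, so $\partial_0^k\Delta=\partial_g^k\Delta\neq0$ there. Hence \eqref{factor} gives
\[
\sigma=(\text{unit})\cdot(\partial_0^k\Delta_Y)(s(f))\qquad\text{on }X .
\]
The polynomial $\partial_0^k\Delta_Y$ has weight $(k+1)h_Y-kh_Y=h_Y$, and Lemma \ref{order} applies.
\end{proof}

\begin{cor}\label{cortau}
There is a regular section $\tau$ on $X$, without zeros, of a line bundle of class $r\big((h_X+2)u-6h_Xa\big)$. Its order along $Y$ is $r\,\nu(X,Y)(h_Y-h_X)$.
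\end{cor}

\begin{proof}
Using local coordinates on $\PP^2$ and a local frame of $\cL$, let $\tau(f,p)$ be the value of $I$ on the germ of $f$ at $p$. By Lemma \ref{invariant}, these values transform as a section of $(\cL^{h_X+2}\otimes K^{2h_X})^r$, where $K$ is the canonical bundle of $\PP^2$. As $c_1(K)=-3a$, the class is as stated.

Near a good point of $Y$, equation \eqref{model} and Lemma \ref{invariant} give $\tau=(\text{unit})\cdot\psi(s(f))$, where $\psi(s)$ is the value of $I$ on the germ of $F_Y(\,\cdot\,,s)$ at its singular point. By \eqref{scaling}, replacing $s$ by $\lambda\cdot s$ multiplies this germ by $\lambda^{h_Y}$ and composes it with $z\mapsto\lambda^{-1}\cdot z$. By \eqref{weights}, this linear map has determinant $\lambda^{-(h_Y+2)/2}$. So $\psi$ has weight
\[
r\big(h_Y(h_X+2)-h_X(h_Y+2)\big)=2r(h_Y-h_X),
\]
and Lemma \ref{order} applies.
\end{proof}

\section{Euler class computation}\label{computation}

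\noindent\textbf{Proof of \eqref{one} and \eqref{two}:}
Apply Theorem \ref{euler} on $\ov X$ to $\tau$ and to $\sigma$. By Proposition \ref{bad}, the general point of every subvariety of codimension one is good. By Lemma \ref{order}(1), it lies in $X$ or in one of the sets $Y$. Corollaries \ref{cortau} and \ref{corsigma} therefore list all the zeros and poles. The first gives $r$ times \eqref{one}, and the second gives \eqref{two}.\qed

\medskip
\noindent\textbf{Proof of \eqref{initial}:}
The point $p$ is singular on $f$ when the three first partial derivatives of $f$ vanish at $p$. Each is a section of a line bundle of class $y+(d-1)a=u-a$. For fixed $p$ these are independent linear conditions on $f$. So the zero scheme is a projective bundle over $\PP^2$, and $A_1$ is a nonempty open subset of it. This gives $[A_1]=(u-a)^3$. In the same way the six second derivatives give $[D_4]=(u-2a)^6$.

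For $E_6$, let $b$ be the hyperplane class of the dual plane. The pairs $(p,l)$ with $l(p)=0$ form a divisor of class $a+b$. The cubic form $\sum\partial_{i_1}\partial_{i_2}\partial_{i_3}f(p)\,x_{i_1}x_{i_2}x_{i_3}$ has coefficients in a line bundle of class $\eta:=u-3a$. When $p=[0:0:1]$, they are nonzero multiples of the Taylor coefficients of $f$ of order at most three. So this cubic is a multiple of $l^3$ exactly when the $3$-jet of $f$ at $p$ is a multiple of $l^3$. For fixed $(p,l)$ these are nine independent linear conditions on $f$. They define a projective bundle over the variety of pairs $(p,l)$, which maps birationally onto $\ov E_6$ because $d\ge4$.

The bundle of cubics modulo $l^3$ has rank $9$ and total Chern class $(1-3b)^{-1}$. Hence the class of our projective bundle is
\[
(a+b)(\eta^9+3b\eta^8+9b^2\eta^7).
\]
Its image in $\D\times\PP^2$ is the coefficient of $b^2$, namely $3\eta^8+9a\eta^7=3u(u-3a)^7$.\qed

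\medskip
\noindent\textbf{Proof of the MAIN THEOREM:}
For $n>2$ all terms of \eqref{main} vanish. For $n\le2$, multiply \eqref{two} by $y^{\delta-k-1-n}a^n$ and apply Lemma \ref{count}. Since $My-ku=(M-k)y-kda$, this is \eqref{main}.

To compute $[X]$ and the classes $[Y]$, the algorithm uses only \eqref{initial} and the rows of Table \ref{tab} of index at most $k$. All of these are valid for $d\ge\max(k,4)$. Together with Lemma \ref{count}, this proves (ii).\qed

\appendix

\section{Low degree checks}

These checks are not part of the proof. For $d=4$, formula \eqref{explicit} gives $\N(A_1A_1,0)=450$, which is twice the classical number $225$ of binodal quartics. It also gives $\N(A_1A_3,0)=1536$, the value confirmed geometrically in the appendix of \cite{BM2}.

The case $X=D_4$, $d=4$ lies within our range, though not within that of \cite{BM2}. By B\'ezout's theorem, a quartic with a triple point $p$ and a node consists of the line joining them and a cubic singular at $p$. For cubics, $\N(A_1,n)=12,6,1$ when $n=0,1,2$. The line contains either one or two of the $9-n$ given points, so the counts for $n=0,1,2$ are
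\[
9\cdot12+\tbinom92\cdot6=324,\qquad 8\cdot6+\tbinom82\cdot1=76,\qquad 7\cdot1=7 .
\]
Formula \eqref{explicit} gives $27\cdot60-1296=324$, $\ 27\cdot12-248=76$ and $27-20=7$.

Finally, for $n=0$ and all $d$, every row of Table \ref{tab} agrees with Theorems 1.5 and 1.6 of \cite{BM3}, specialized to $\PP^2$.

\end{document}
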